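\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mbox{\bf E}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\no}{\noindent}
\def\eps{\varepsilon}
\def\ha{\widehat}
\def\sem{\setminus}
\def\lin{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Short Proof of the Reversibility of Whole-Plane SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhan's theorem that whole-plane SLE$_\kappa$ is reversible for
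$\kappa\in(0,4]$, with or without a constant drift in the driving function. Delete a small piece
from each end of the trace. Using the reversibility and the restriction property of chordal SLE,
we show that the conditional law of the remaining piece is exactly invariant under the conformal
involution of the complementary annulus that exchanges its two end points. As the deleted pieces
shrink, Koebe's theorem turns this involution into a map $z\mapsto\lambda/z$, and the theorem follows.
\end{abstract}

\section{Introduction}
Schramm's SLE$_\kappa$ (\cite{Sch}) is a family of conformally invariant random curves which
arise as scaling limits of planar lattice paths. It is defined by growing the curve from one end,
so the definition hides the symmetry between the two ends that the lattice paths usually have. We
refer to \cite{LawBook} and \cite{RS} for the general theory.

For chordal SLE$_\kappa$, which joins two boundary points of a simply connected domain, this
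symmetry was established by Zhan (\cite{ZhanC}) for $\kappa\in(0,4]$. Other proofs are given in
\cite{LY} and \cite{Xie}. Whole-plane SLE$_\kappa$ joins two points of the Riemann sphere, and
after any initial segment it continues as a radial SLE$_\kappa$. Its reversibility is the main
theorem of \cite{ZhanW}, and the purpose of this paper is to give a simpler proof.

\begin{Theorem}\label{main}
Let $\kappa\in(0,4]$. Up to a time-change, the reversal of a whole-plane SLE$_\kappa$ trace from
$a$ to $b$ is a whole-plane SLE$_\kappa$ trace from $b$ to $a$.
\end{Theorem}

As in \cite{ZhanW}, we allow a constant drift in the driving function. The resulting statement is
Theorem \ref{main-skew}.

Let us recall where the work lies in the original proof. Two whole-plane traces are grown towards
each other and coupled so that they commute. This requires the law of one trace in the complement
of the other, which is described by annulus Loewner equations with a drift. The drift comes from a
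solution of a PDE. That solution has to be constructed, shown to be smooth, and controlled both
for thin and for long annuli.

Our proof never computes this law. Let the trace run from $\infty$ to $0$, and cut it into an
initial piece $\alpha$, a middle piece $\omega$, and a final piece $\beta$. The annulus
$\ha\C\sem(\alpha\cup\beta)$ has a conformal involution $\varphi$ that exchanges the two ends of
$\omega$. We show that, given $\alpha$ and $\beta$, the reversal of $\varphi(\omega)$ has the same
law as $\omega$. There are two steps. First, inside a thin simply connected tube, the conditional
law of $\omega$ is an unknown constant times a measure built from chordal SLE and Brownian loops.
Second, the law and its image under the involution must have the same constants. Indeed, the sign
of the difference of the constants is unchanged when a curve is deformed, and is flipped by the
involution, while the involution takes every curve to a deformation of itself. Finally, when
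$\alpha$ and $\beta$ are small, $\varphi$ is close to $\lambda/z$, and scale invariance removes
$\lambda$.

The closest earlier work is Lawler's definition of SLE in multiply connected domains
(\cite{LawP}\cite{LawA}). The measures that we use in tubes are his, up to constants, and he
observed that they inherit reversibility from chordal SLE. Our Proposition \ref{conditional} is a
weak form of the known fact that radial SLE, given a final segment, is an annulus SLE. That fact
was obtained in \cite{ZhanW} and \cite{LawA} through the PDE for the annulus partition function;
Field and Lawler (\cite{FL}) went on to compare reversed radial SLE with whole-plane SLE. What we
add is a direct proof of the weak form, and the observation that it is enough: no existence,
smoothness, or asymptotics of the partition function is needed.

Miller and Sheffield (\cite{MS}) gave a second proof of Theorem \ref{main}, which extends to
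$\kappa\le 8$ and to SLE$_\kappa(\rho)$. It rests on their theory of flow lines of the Gaussian
free field and on the reversibility of chordal SLE$_\kappa(\rho_1;\rho_2)$. The idea of
conditioning on both ends and treating each winding number separately also appears there. Ang and
Yu (\cite{AY}) settled the case $\kappa>8$ by Liouville quantum gravity. Our argument is confined
to $\kappa\le4$. The only reversibility statement that it assumes is the one for ordinary chordal
SLE$_\kappa$.

Section \ref{prelim} lists the results that we quote and compares radial SLE with chordal SLE.
Section \ref{annulus} proves the exact symmetry in an annulus. Section \ref{reversal} passes to the
limit.

\section{Preliminary}\label{prelim}
\subsection{Symbols}
We fix $\kappa\in(0,4]$ and $s\in\R$, and set
$$h=\frac{6-\kappa}{2\kappa},\qquad c=(3\kappa-8)h,\qquad
q=\frac{(\kappa-2)h}{4}-\frac{s^2}{2\kappa}.$$
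Let $\ha\C=\C\cup\{\infty\}$, $\D=\{|z|<1\}$, and $B_r=\{|z|\le r\}$. Curves are oriented and are
taken modulo increasing time-changes. A curve and its image have the same symbol, and in a relation
such as $\omega\subset U$ we ignore end points that lie on the boundary. We write $d$ for the
spherical distance, and also for the induced uniform distance between curves.

Each domain below is conformally equivalent to a disc or a round annulus, which we call its round
model. Boundary points are prime ends, that is, boundary points of the round model. A subdomain
$U\subset D$ {\it agrees with $D$ near} a boundary point $x$ if, in the round model of $D$, $x$ is
not in the closure of $D\sem U$.

Let $m_D(K,K')$ be the Brownian loop measure (\cite{LW}) of the loops in $D$ that meet both $K$ and
$K'$, and let
$$L_D(K,K')=\exp\Big(\frac c2\,m_D(K,K')\Big).$$
This quantity is conformally invariant. It is finite and positive if $K\cap D$ and $K'\cap D$ are
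at positive distance in the round model. Sorting loops according to whether they meet $K_1$ gives
\begin{equation}\label{add}
L_D(K,K_1\cup K_2)=L_D(K,K_1)\,L_{D\sem K_1}(K,K_2).
\end{equation}

\subsection{SLE processes}\label{facts}
Radial SLE$(\kappa,s)$ is the radial Loewner trace driven by $\sqrt\kappa W_t+st$, where $W$ is a
standard Brownian motion. For a simply connected domain $D$, we write $P_D$ for the law of chordal
SLE$_\kappa$ in $D$, and $R_D$ for the law of radial SLE$(\kappa,s)$ in $D$ aimed at $0$. The marked
boundary points will be specified each time. We use the following four facts.

\begin{enumerate}[(A)]
\item {\it Traces.} Under $P_D$ and $R_D$ the trace is a simple curve which tends to its target and
meets the boundary only at its end points. Both laws are conformally invariant and have the domain
Markov property at stopping times. See \cite{RS} and \cite{LawBook}. For continuity at the interior
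target, see \cite{LawT} when $s=0$, and \cite{MS} or \cite[Appendix A]{HPW} for general $s$.

\item {\it Chordal reversibility} (\cite{ZhanC}). The reversal of chordal SLE$_\kappa$ in $D$ from
$x$ to $y$ is chordal SLE$_\kappa$ in $D$ from $y$ to $x$.

\item {\it Chordal restriction} (\cite{LSW}\cite{LW}\cite{LawP}). Let $U\subset D$ be simply
connected domains that agree near the end points $x,y$. Then
\begin{equation}\label{restr}
\one_{\{\omega\subset U\}}\,P_D(d\omega)=\frac{C(D,U)}{L_D(\omega,D\sem U)}\,P_U(d\omega).
\end{equation}
Here $C(D,U)\in(0,1]$ is conformally invariant. If $D=\D$ and $\Phi$ maps $U$ conformally onto $\D$,
then $C(D,U)=\big(|\Phi'(x)\Phi'(y)|\,|x-y|^2/|\Phi(x)-\Phi(y)|^2\big)^h$.

\item {\it Whole-plane SLE} (\cite{LawBook}). Whole-plane SLE$(\kappa,s)$ from $\infty$ to $0$ is
the Loewner trace driven by a stationary Brownian motion on the circle with speed $\kappa$ and
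drift $s$. It starts at $\infty$, and its law is invariant under $z\mapsto\lambda z$ for all
$\lambda\ne0$. Given the part $\alpha$ before it first hits a circle $\{|z|=r\}$, the rest has law
$R_{\ha\C\sem\alpha}$, started from the tip of $\alpha$. For other end points it is defined by a
M\"obius map. Whole-plane SLE$_\kappa$ is the case $s=0$.
\end{enumerate}
Our $s$ is $-s_0$ in the notation of \cite{ZhanW}.

\subsection{Comparison of radial and chordal SLE}
The two lemmas of this subsection are known; see \cite{SW} for the first, and
\cite[Section 5.1]{JL} and \cite{HPW} for the second. We include proofs, since we need their
constants to match and want to allow $s\ne0$.

Let $\Omega\subset\D$ be a simply connected domain that contains $0$ and agrees with $\D$ near
$-1$, and let $x\ne-1$ be a marked boundary point. In this subsection $P_\Omega$ runs from $x$ to
$-1$, and $R_\Omega$ from $x$ to $0$. Let $g_\Omega$ map $\Omega$ conformally onto $\D$ with
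$g_\Omega(0)=0$ and $g_\Omega'(0)>0$. Take the branch of $\log(g_\Omega(z)/z)$ that is real at $0$,
and let $v$ be $\pi$ plus its imaginary part at $-1$, so that $g_\Omega(-1)=e^{iv}$. Choose
$u\in(v-2\pi,v)$ with $g_\Omega(x)=e^{iu}$, and define
\begin{equation}\label{rho}
\rho(\Omega)=g_\Omega'(0)^q\,|g_\Omega'(-1)|^{-h}\,\sin^{2h}\Big(\frac{v-u}2\Big)\,e^{su/\kappa}.
\end{equation}
For a curve $\theta$ started from $x$, let $\Omega_t=\Omega\sem\theta[0,t]$, with marked point
$\theta(t)$. Time is measured by radial capacity in $\Omega$.

\begin{Lemma}\label{density}
Let $\tau$ be a stopping time. On the event that the target has not been reached at time $\tau$,
the laws of $\theta[0,\tau]$ satisfy $R_\Omega=\big(\rho(\Omega_\tau)/\rho(\Omega)\big)P_\Omega$.
\end{Lemma}
{\bf Proof.} Let $u_t,v_t$ be the numbers $u,v$ for $\Omega_t$, and let $Y_t=(v_t-u_t)/2$. Then
$u_t$ is the driving function, and the Loewner equation gives $dv_t=\cot Y_t\,dt$ and
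$d\log|g_{\Omega_t}'(-1)|=-\frac12\sin^{-2}Y_t\,dt$. Under $R_\Omega$, It\^o's formula shows that
$M_t=1/\rho(\Omega_t)$ satisfies
$$dM_t=M_t\,(h\cot Y_t-s/\kappa)\sqrt\kappa\,dW_t.$$
Weighting by $M$ changes the drift of $u_t$ from $s$ to $\frac{6-\kappa}2\cot Y_t$. This is the
drift of chordal SLE$_\kappa$ aimed at $-1$, written in radial coordinates (\cite{SW}). So the claim
holds on $\{\tau<\tau_n\}$, where $\tau_n$ is the minimum of $n$ and the exit time of $Y$ from
$(1/n,\pi-1/n)$. Under either law, $\tau_n$ increases to the lifetime of the curve. $\Box$

\begin{Lemma}\label{radial}
Let $G\subset\Omega$ be simply connected, contain $0$, and agree with $\Omega$ near $x$ and $-1$. Then
$$\one_{\{\theta\subset G\}}\,\rho(\Omega)R_\Omega(d\theta)
=\frac{C(\Omega,G)}{L_\Omega(\theta,\Omega\sem G)}\,\rho(G)R_G(d\theta).$$
\end{Lemma}
{\bf Proof.} Let $G_t=G\sem\theta[0,t]$ and $N_t=C(\Omega_t,G_t)\rho(G_t)/\rho(\Omega_t)$. By
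(\ref{restr}), (\ref{add}) and the Markov property, the density of $P_G$ with respect to $P_\Omega$
on curves stopped at time $t$ is
$\one_{\{\theta[0,t]\subset G\}}L_\Omega(\theta[0,t],\Omega\sem G)\,C(\Omega_t,G_t)/C(\Omega,G)$.
By Lemma \ref{density}, the corresponding density of $R_G$ with respect to $R_\Omega$ is
$$\one_{\{\theta[0,t]\subset G\}}\,L_\Omega(\theta[0,t],\Omega\sem G)\,N_t/N_0.$$
We claim that $N_t\to1$ for every simple curve $\theta$ in $G$ from $x$ to $0$. These densities
then have a finite limit almost surely under both laws. So the limit is $dR_G/dR_\Omega$, which is
the assertion.

Let $\Phi=g_{G_t}\circ g_{\Omega_t}^{-1}$, and let $\psi(z)=\log(\Phi(z)/z)$ with $\psi(0)$ real.
In the definition of $N_t$ the sines and the derivatives at $-1$ cancel, and we are left with
$$N_t=|\Phi'(e^{iu_t})|^h\exp\Big(q\,\psi(0)+\frac s\kappa\Imm\psi(e^{iu_t})\Big).$$
Fix a crosscut $\ell$ of $\Omega$, disjoint from $\theta$, that separates $\theta$ from
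$\Omega\sem G$. Since $\theta[t,\infty]$ shrinks to $0$, its extremal distance from $\ell$ in
$\Omega_t$ tends to $\infty$. For continua $E,E'$ in a disc, large extremal distance forces
$\dist(E,E')/\min(\diam E,\diam E')$ to be large (\cite[Sections 5 and 7]{Vuo}). Apply this to the
images of these two sets under $g_{\Omega_t}$, noting that the image of $\theta[t,\infty]$ joins
$e^{iu_t}$ to $0$. We find that $g_{\Omega_t}(\Omega\sem G)$ lies in a disc of radius $r_t$ about a
point $\zeta_t\in\partial\D$, where $r_t/d_t\to0$ for $d_t=|\zeta_t-e^{iu_t}|$.

By the maximum principle, $0\le\Ree\psi\le-\log(1-r_t)$. Reflection in the unit circle and Cauchy's
estimate give $\psi'=O(r_t/d_t)$ on $\{z\in\lin\D:|z-\zeta_t|\ge d_t/2\}$. Integrating from $0$ gives
the same bound for $\psi$. Hence $N_t\to1$. $\Box$

\section{Symmetry in an Annulus}\label{annulus}
Let $a$ and $y$ be points on different boundary components of a doubly connected domain $A$. In a
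round model centered at $0$, the map $\varphi(z)=ay/z$ is the conformal automorphism of $A$ that
exchanges $a$ and $y$. For a curve $\omega$ from $a$ to $y$, let $\iota\omega$ be the reversal of
$\varphi(\omega)$. It is again a curve from $a$ to $y$, and $\iota\iota\omega=\omega$. This section
is devoted to the following theorem.

\begin{Theorem}\label{exact}
Let $\gamma$ be a radial SLE$(\kappa,s)$ trace from $a$ to $0$ in a simply connected domain $D$, and
let $J\subset D$ be a Jordan curve surrounding $0$. Cut $\gamma$ at its last visit $y$ to $J$ into
an initial part $\omega$ and a final part $\beta$. Define $\iota$ using $A=D\sem\beta$, $a$ and $y$.
Then, given $\beta$, the curves $\omega$ and $\iota\omega$ have the same conditional law.
\end{Theorem}

It follows at once from Propositions \ref{symmetry} and \ref{conditional} below.

\subsection{Tubes}
We work in the closed round model of $A$. A {\it crossing} is a simple curve that joins the two
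boundary circles and meets them only at its end points. Let $X$ be the separable metric space of
crossings from $a$ to $y$, with the uniform distance. Two disjoint crossings divide $A$ into two
simply connected domains, which we call {\it opposite tubes}. A tube $U$ goes from $a$ to $y$ if
these points are interior to its two arcs on $\partial A$. In that case
$X_U=\{\omega\in X:\omega\subset U\}$ is open in $X$.

We need two facts from plane topology.
\begin{enumerate}[(T1)]
\item Every neighborhood of $\omega\in X$ in the closed annulus contains the closure of a tube $U$
with $\omega\in X_U$. Its sides may be taken polygonal with rational vertices, in logarithmic
coordinates rescaled to $(\R/\Z)\times[0,1]$. This follows from the Schoenflies theorem and
approximation.
\item Two elements of $X$ along which $\arg z$ has the same increment are joined by a path in $X$.
Indeed, they are homotopic with fixed end points, and homotopic simple proper arcs in a surface are
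isotopic (\cite{Eps}; see also \cite[Chapter 1]{FM}).
\end{enumerate}

For a tube $U$ from $a$ to $y$, define a nonzero $\sigma$-finite measure on $X_U$ by
$$\nu_U^A(d\omega)=\frac{P_U(d\omega)}{L_A(\omega,A\sem U)}.$$
If $V\subset U$ is another tube from $a$ to $y$, then (\ref{restr}) and (\ref{add}) give
\begin{equation}\label{nested}
\nu_U^A=C(U,V)\,\nu_V^A\quad\mbox{on }X_V.
\end{equation}
By chordal reversibility and conformal invariance,
\begin{equation}\label{flip}
\iota_*\nu_U^A=\nu_{\varphi(U)}^A.
\end{equation}

\begin{Definition}
A finite measure $Q$ on $X$ is locally SLE if every $\omega\in X$ lies in a tube $U$ from $a$ to $y$
such that $Q=k\,\nu_U^A$ on $X_U$ for some constant $k\in[0,\infty)$.
\end{Definition}

\begin{Proposition}\label{symmetry}
If $Q$ is locally SLE, then $\iota_*Q=Q$.
\end{Proposition}
{\bf Proof.} By (\ref{flip}), $Q'=\iota_*Q$ is locally SLE too. By (T1) and (\ref{nested}), each
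$\omega\in X$ lies in a tube $U$ such that $Q=k\nu_U^A$ and $Q'=k'\nu_U^A$ on $X_U$. Let
$S(\omega)\in\{-1,0,1\}$ be the sign of $k-k'$. Passing to a smaller tube multiplies $k$ and $k'$ by
the same positive number, and any two tubes around $\omega$ contain a third. So $S$ is well
defined. It is constant on $X_U$, and hence locally constant.

By (\ref{flip}), the constants for the tube $\varphi(U)$ are $k'$ and $k$, in this order. Thus
$S(\iota\omega)=-S(\omega)$. On the other hand, $\varphi$ and reversal each change the sign of the
increment of $\arg z$. So (T2) joins $\omega$ to $\iota\omega$, and $S(\iota\omega)=S(\omega)$.
Therefore $S\equiv0$. This says that $Q$ and $Q'$ agree on a neighborhood of each point of $X$, and
countably many such neighborhoods cover $X$. $\Box$

\subsection{Conditional distributions}
\begin{Proposition}\label{conditional}
In the setting of Theorem \ref{exact}, the conditional law $Q_\beta$ of $\omega$ given $\beta$ is
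almost surely locally SLE in $D\sem\beta$.
\end{Proposition}
{\bf Proof.} We may assume that $D=\D$ and $a=1$. Then $\rho(\D)=1$. Fix $\delta>0$ such that
$B_\delta$ lies inside $J$. Cut a curve from $1$ that reaches $B_\delta$ at two points: its first
visit $x$ to $B_\delta$, and its last visit $y$ to $J$ before $x$. In Steps 1 and 2, the three
pieces are called $\omega,\eta,\theta$, in this order, and $A=\D\sem\eta$.

Call a tube $U$ in $A$ from $1$ to $y$ {\it admissible} if the opposite tube $G$ goes from $x$ to
$-1$ and contains $B_\delta\sem\{x\}$. For $\omega\subset U$ and $\theta\subset G$, (\ref{add}) gives
\begin{equation}\label{loops}
\frac1{L_{A\sem\omega}(\theta,A\sem G)}=\frac{L_A(\omega,\theta)}{L_A(\theta,A\sem G)},\qquad
\frac1{L_{A\sem\theta}(\omega,A\sem U)}=\frac{L_A(\omega,\theta)}{L_A(\omega,A\sem U)}.
\end{equation}

\no{\it Step 1: the chordal curve.} Consider chordal SLE$_\kappa$ in $\D$ from $1$ to $-1$,
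restricted to the event that it reaches $B_\delta$. Write the law of $(\eta,\omega)$ as
$\mu(d\eta)K_\eta(d\omega)$, where $K_\eta$ is a probability kernel. Given $(\omega,\eta)$, the
piece $\theta$ has law $P_{A\sem\omega}$ from $x$ to $-1$, by the Markov property.

Given $(\eta,\theta)$, the piece $\omega$ has law $P_{A\sem\theta}$ from $1$ to $y$, conditioned to
avoid $B_\delta$. To see this, run the curve backwards, and let $\sigma_n$ be the time at which it
completes its $n$-th passage from $B_\delta$ to $J$. These are stopping times. The reversed curve is
at $y$ at time $\sigma_n$ exactly when $\sigma_n<\infty$ and it avoids $B_\delta$ afterwards. Apply
(B) and the Markov property at $\sigma_n$, apply (B) to the remaining piece, and sum over $n$.

For $\mu$-almost every $\eta$ we thus have two descriptions of the conditional law of
$(\omega,\theta)$. Fix such an $\eta$ and any admissible $U$, and restrict this law to
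$\{\omega\subset U,\ \theta\subset G\}$. On this event $\omega$ automatically avoids $B_\delta$. By
(\ref{restr}) and (\ref{loops}), the two descriptions read
$$L_A(\omega,\theta)\;C(A\sem\omega,G)K_\eta(d\omega)\;\nu_G^A(d\theta)
=L_A(\omega,\theta)\;\nu_U^A(d\omega)\;K'(d\theta),$$
where $K'$ is a $\sigma$-finite measure that absorbs all factors depending only on $\theta$. Cancel
$L_A(\omega,\theta)$, and integrate $\theta$ over a set of finite positive $\nu_G^A$-measure. We get
a constant $k=k(\eta,U)\in[0,\infty)$ such that
\begin{equation}\label{key}
C(A\sem\omega,G)\,K_\eta(d\omega)=k\,\nu_U^A(d\omega)\quad\mbox{on }X_U.
\end{equation}

\no{\it Step 2: the radial curve.} By Lemma \ref{density} and the Markov property, the three pieces
of the radial trace have joint law
$$\mu(d\eta)\,K_\eta(d\omega)\,\rho(A\sem\omega)\,R_{A\sem\omega}(d\theta).$$
Let $U=U(\eta)$ be a measurable choice of admissible tube, defined on some measurable set of
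$\eta$. Restrict the joint law to $\{\omega\subset U,\ \theta\subset G\}$. Lemma \ref{radial}, with
$\Omega=A\sem\omega$, turns it into
$$\mu(d\eta)\;C(A\sem\omega,G)K_\eta(d\omega)\;
\frac{\rho(G)\,R_G(d\theta)}{L_{A\sem\omega}(\theta,A\sem G)}.$$
By (\ref{key}) and (\ref{loops}), this equals
\begin{equation}\label{product}
\Big[\mu(d\eta)\,\frac{k\,\rho(G)\,R_G(d\theta)}{L_A(\theta,A\sem G)}\Big]\;
\nu_U^{A\sem\theta}(d\omega).
\end{equation}
The bracket does not involve $\omega$. The last factor makes sense because $\theta\subset G$, so
that $U$ is also a tube in the doubly connected domain $A\sem\theta$.

\vskip2mm
\no{\it Step 3: the last visit to $J$.} Return to the pieces $\omega,\beta$ of Theorem \ref{exact},
and split $\beta$ into $\eta,\theta$ at its first visit to $B_\delta$. On the event
$\omega\cap B_\delta=\emptyset$ these are the three pieces used above, and in terms of those pieces
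this event is $\theta\cap J=\emptyset$. So the law of $(\beta,\omega)$ on
$\{\omega\subset U,\ \theta\subset G\}$ is (\ref{product}) multiplied by
$\one_{\{\theta\cap J=\emptyset\}}$. By uniqueness of disintegration, almost surely,
\begin{equation}\label{local}
\mbox{if $U$ is admissible and $\theta\subset G$, then $Q_\beta$ is a multiple of
$\nu_U^{\D\sem\beta}$ on $X_U$.}
\end{equation}
Normalize the round model of $\D\sem\eta$ so that $1$ is fixed. There are countably many rational
polygonal tubes in this model, and each depends measurably on $\eta$. Hence, almost surely,
(\ref{local}) holds for all small rational $\delta$ and all these tubes at once.

Fix such a $\beta$, and let $\omega_0$ be any crossing of $\D\sem\beta$ from $1$ to $y$. Choose a
small rational $\delta$ with $\omega_0\cap B_\delta=\emptyset$. In the closed round model of
$\D\sem\eta$, the curve $\omega_0$ is a crossing which is disjoint from the compact set
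$\theta\cup B_\delta\cup\{-1\}$. By (T1) it lies in a rational tube $U$ whose closure avoids this
set. Then $U$ is admissible and $\theta\subset G$, so (\ref{local}) applies. $\Box$

\section{Reversibility}\label{reversal}
\subsection{An estimate on conformal maps}
\begin{Lemma}\label{koebe}
Let $0<\eps\le1/16$. Let $\alpha\ni\infty$ and $\beta\ni0$ be arcs in $\ha\C$ with
$\min_\alpha|z|=1/\eps$ and $\max_\beta|z|=\eps$. Let $\varphi$ be a conformal automorphism of
$A=\ha\C\sem(\alpha\cup\beta)$ that exchanges the two boundary components. Then there is
$\lambda\in\C\sem\{0\}$ such that
$$\big|\log|\lambda|\big|\le18,\qquad \sup_{z\in A}d(\varphi(z),\lambda/z)\le C_0\sqrt\eps,$$
where $C_0$ is an absolute constant.
\end{Lemma}
{\bf Proof.} The map $\varphi$ omits $0$ and $\infty$. If $2\eps\le|z|\le1/(2\eps)$, Koebe's $1/4$
theorem in the disc of radius $|z|/2$ about $z$ gives $|z\varphi'(z)/\varphi(z)|\le8$. So the
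Laurent coefficients of $z\varphi'/\varphi$ satisfy $|a_n|\le8(2\eps)^{|n|}$. The coefficient $a_0$
is the winding number about $0$ of the image of the unit circle. It equals $-1$ because $\varphi$
exchanges the boundary components. Integrating the series, we obtain $\lambda\ne0$ such that, for
$4\eps\le|z|\le1/(4\eps)$,
\begin{equation}\label{laurent}
\varphi(z)=\frac\lambda z\,e^{E(z)},\qquad
|E(z)|=\Big|\sum_{n\ne0}\frac{a_n}nz^n\Big|\le32\,\eps\Big(|z|+\frac1{|z|}\Big)\le16.
\end{equation}

The image of each circle $\{|z|=r\}$, $\eps<r<1/\eps$, is a Jordan curve with $\beta$ inside and
$\alpha$ outside. Taking $r=4\eps$ gives $1/\eps\ge|\lambda|e^{-16}/(4\eps)$. Taking $r=1/(4\eps)$
gives $\eps\le4\eps|\lambda|e^{16}$. Hence $|\log|\lambda||\le16+\log4\le18$.

For $\sqrt\eps\le|z|\le1/\sqrt\eps$ we have $|E(z)|\le64\sqrt\eps$, which gives the required bound.
If $z\in A$ and $|z|<\sqrt\eps$, then $\varphi(z)$ lies outside the image of the circle of radius
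$\sqrt\eps$. By (\ref{laurent}), $\varphi(z)$ and $\lambda/z$ are then both within $O(\sqrt\eps)$ of
$\infty$. In the same way, if $|z|>1/\sqrt\eps$, both are within $O(\sqrt\eps)$ of $0$. $\Box$

\subsection{Proof of the main theorem}
Theorem \ref{main} is the case $s=0$ of the following statement.

\begin{Theorem}\label{main-skew}
Let $\kappa\in(0,4]$ and $s\in\R$. Up to a time-change, the reversal of a whole-plane
SLE$(\kappa,s)$ trace from $a$ to $b$ is a whole-plane SLE$(\kappa,s)$ trace from $b$ to $a$.
\end{Theorem}
{\bf Proof.} By M\"obius invariance, take $\gamma$ from $\infty$ to $0$. For a curve $\omega$, let
$\omega^*$ be the reversal of $1/\omega$. We must show that $\gamma^*$ has the law of $\gamma$.

For $0<\eps\le1/16$, cut $\gamma$ at its first visit to $\{|z|=1/\eps\}$ and at its last visit to
$\{|z|=\eps\}$. Call the pieces $\alpha_\eps,\omega_\eps,\beta_\eps$. Let $\iota_\eps$ be the
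involution associated with $\ha\C\sem(\alpha_\eps\cup\beta_\eps)$ and the end points of
$\omega_\eps$. Condition on $\alpha_\eps$, and apply (D) and Theorem \ref{exact}. We see that
$\iota_\eps\omega_\eps$ and $\omega_\eps$ have the same law.

Since $\gamma$ is continuous at both ends, $d(\omega_\eps,\gamma)\to0$ almost surely as $\eps\to0$.
By Lemma \ref{koebe}, there are random numbers $\lambda_\eps$ with $|\log|\lambda_\eps||\le18$ and
$d(\iota_\eps\omega_\eps,\lambda_\eps\omega_\eps^*)\le C_0\sqrt\eps$. The maps
$z\mapsto\lambda_\eps/z$ are uniformly Lipschitz on the sphere, so
$d(\iota_\eps\omega_\eps,\lambda_\eps\gamma^*)\to0$ almost surely. Thus, for every bounded Lipschitz
function $F$ on curves,
\begin{equation}\label{limit}
\EE F(\gamma)=\lim_{\eps\to0}\EE F(\lambda_\eps\gamma^*).
\end{equation}

The number $\lambda_\eps$ depends on $\gamma$, and we remove it by averaging. Given such an $F$, let
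$$F_n(\omega)=\frac1{4\pi n}\int_{-n}^n\int_0^{2\pi}F(e^{r+it}\omega)\,dt\,dr.$$
Then $F_n$ is bounded and Lipschitz, and
$|F_n(\lambda\omega)-F_n(\omega)|\le18\|F\|_\infty/n$ whenever $|\log|\lambda||\le18$. The laws of
$\gamma$ and $\gamma^*$ are both invariant under scalings and rotations, so
$\EE F_n(\gamma)=\EE F(\gamma)$ and $\EE F_n(\gamma^*)=\EE F(\gamma^*)$. Applying (\ref{limit}) to
$F_n$ gives
$$|\EE F(\gamma)-\EE F(\gamma^*)|\le18\|F\|_\infty/n.$$
Letting $n\to\infty$ completes the proof, since bounded Lipschitz functions determine the law.
$\Box$

\vskip4mm
\no{\bf Remark.} Zhan's paper also finds the drift of the driving function of a reversed radial
trace, in terms of his solution of the PDE. That description is not needed for reversibility, and
we do not reprove it.

\end{document}
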